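\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{hyperref}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollaryi}[theoremi]{Corollary}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\qedb}{\hfill\blacksquare}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FFF}{\mathsf{F}}
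\newcommand{\lp}{{}^\perp}
\newcommand{\iso}{\cong}
\newcommand{\covd}{\lessdot}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\torf}{\mathsf{torf}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\udim}{\underline{\dim}}

\numberwithin{equation}{section}

\begin{document}
\title[Simple objects and simply-laced lattices of torsion classes]{Simple objects in torsion hearts\\ and simply-laced lattices of torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enomoto conjectured two properties of a torsion-free class over a preprojective algebra of Dynkin type: a brick which labels every maximal green sequence is a simple object, and a non-simple brick is an extension of two orthogonal bricks of the class. We determine all $\tau$-tilting finite algebras, over any field, for which these properties hold in every torsion heart. They are the algebras whose lattice of torsion classes has no polygon with a side of length four or more. For such an algebra, the abstract lattice determines the dimension vectors of all bricks, the simple objects of all torsion-free classes, and the validity of the Jordan-H\"older property. Over an algebraically closed field, we also prove both properties for any finite interval with rigid labels over any finite-dimensional algebra. We disprove a third conjecture of Enomoto in type $A_3$, and a weak form of it in type $E_6$.
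\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The subject of this paper is the relation between a torsion-free class as an exact category and its position in the lattice of all torsion-free classes. We show that a condition on the polygons of this lattice decides whether the lattice detects simple objects.

\subsection{Background}
Let $\Lambda$ be a finite-dimensional algebra and $\torf\Lambda$ the lattice of torsion-free classes in $\modu\Lambda$. A non-zero object of $\FF\in\torf\Lambda$ is \emph{simple in $\FF$} if it is not an extension of two non-zero objects of $\FF$. These objects govern the Jordan-H\"older property (JHP) of $\FF$ \cite{En2}. Each cover relation in $\torf\Lambda$ is labeled by a brick \cite{BCZ,DIRRT}, so a saturated chain from $0$ to $\FF$, or \emph{maximal green sequence}, gives a \emph{brick sequence} of $\FF$. A simple object of $\FF$ occurs in all of these sequences.

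For a preprojective algebra of Dynkin type, torsion-free classes $\FF(w)$ are indexed by the elements of the Weyl group \cite{BIRS,Miz}. Enomoto \cite{En1} showed that the simple objects of $\FF(w)$ correspond to the Bruhat inversions of $w$. He conjectured that the following statements hold for each brick $B$ in $\FF=\FF(w)$ \cite[Conjectures 4.19 and 4.20]{En1}.
\begin{itemize}
\item If $B$ is not simple in $\FF$, then there is an exact sequence $0\to S\to B\to J\to 0$, where $\{S,J\}$ is a two-element semibrick contained in $\FF$.
\item If $B$ occurs in every brick sequence of $\FF$, then $B$ is simple in $\FF$.
\end{itemize}
He checked them in types $A$, $D$ and $E_6$. He also observed that the second statement fails for some algebras, and that two algebras can have isomorphic lattices while corresponding classes have different numbers of simple objects \cite[Example 3.13]{En1}. This raises the question of which algebras satisfy the two statements.

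\subsection{Main results}
We answer this question for $\tau$-tilting finite algebras, that is, when $\torf\Lambda$ is finite. A self-dual setting is provided by the \emph{heart} $\lp\GG\cap\FF$ of an interval $[\GG,\FF]$. Torsion-free classes and torsion classes are both hearts.

A \emph{polygon} is an interval whose Hasse diagram is a cycle formed by two saturated chains, its \emph{sides}. We call a $\tau$-tilting finite algebra \emph{simply-laced} if every side of every polygon in $\torf\Lambda$ consists of at most three cover relations. The name is suggested by the weak order, where this condition characterizes the types $ADE$.

\begin{theoremi}[= Theorem \ref{thm:main}]\label{thmA}
For a $\tau$-tilting finite algebra $\Lambda$ over any field, the following are equivalent:
\begin{enumerate}
\item $\Lambda$ is simply-laced.
\item For every two-element semibrick $\{X,Y\}$, no brick has length three in $\Filt(X,Y)$.
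\item In every heart $\HH$, each non-simple brick is an extension of the two members of a semibrick contained in $\HH$.
\item In every heart, a brick which occurs in all brick sequences is simple.
\item Statement {\upshape(4)} holds for all torsion-free classes and all torsion classes.
\end{enumerate}
\end{theoremi}

Examples include Nakayama algebras, preprojective algebras of Dynkin type, representation-directed algebras and cluster-tilted algebras of Dynkin type over an algebraically closed field, and all their factor algebras (Example \ref{ex:classes}).

Being simply-laced is a property of the abstract lattice. Kase \cite{Kas} showed that the support $\tau$-tilting poset determines the quiver of an algebra, apart from loops and multiple arrows. In the simply-laced case we recover much more.

\begin{theoremi}[= Theorem \ref{thm:lattice}]\label{thmB}
Let $\Lambda$ be simply-laced. Then the abstract lattice $\torf\Lambda$ determines:
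\begin{enumerate}
\item the dimension vectors of all bricks;
\item the simple objects of every heart, which correspond to the join-prime elements of the interval;
\item which torsion-free classes satisfy (JHP).
\end{enumerate}
\end{theoremi}

\begin{corollaryi}[= Corollary \ref{cor:preproj}]\label{corC}
The two conjectures of Enomoto above hold in all Dynkin types, over any field.
\end{corollaryi}

The root-theoretical content of Corollary \ref{corC} is older than the conjectures. Green and Losonczy \cite{GL2} proved that the highest root of an inversion triple is also the highest root of a contractible one, and this gives another route to the corollary (Remark \ref{rem:GL}). Their argument uses the invariant form of the root system. Our contribution is the classification in Theorem \ref{thmA}, where no such form is available, and the extension to $\tau$-tilting infinite algebras below.

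\begin{theoremi}[= Theorem \ref{thm:rigid}]\label{thmD}
Let $\Lambda$ be any finite-dimensional algebra over an algebraically closed field. Consider a finite interval of $\torf\Lambda$ whose labels have no self-extensions. Then its heart has the properties in {\upshape(3)} and {\upshape(4)} of Theorem \ref{thmA}.
\end{theoremi}

Both Theorems \ref{thmA} and \ref{thmD} start by shrinking the interval while keeping $B$ non-simple. In a minimal interval, every decomposition of $B$ has the same two terms $S$ and $J$ (Proposition \ref{prop:minimal}). The point is to prove $\Hom_\Lambda(S,J)=0$. For Theorem \ref{thmA}, a non-zero morphism $S\to J$ leads by induction to a brick of length three. For Theorem \ref{thmD}, it leads to an impossible exact sequence of vector bundles on $\mathbb{P}^1$. We do not give a general description of simple objects over algebras which are not simply-laced.

\subsection{Organization}
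Section \ref{sec:2} treats hearts, brick labels and polygons. Section \ref{sec:3} analyzes minimal intervals. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec:4}, and Theorem \ref{thmD} in Section \ref{sec:5}. In Section \ref{sec:6} we prove Corollary \ref{corC} and disprove \cite[Conjecture 4.18]{En1}.

\subsection{Conventions and notation}
We fix a field $k$ and a finite-dimensional $k$-algebra $\Lambda$. Modules are finite-dimensional, $\dim$ means dimension over $k$, and $D=\Hom_k(-,k)$. For a class $\CC$ of modules, $\lp\CC$ and $\CC^\perp$ are its left and right $\Hom$-perpendicular categories. We write $\Filt\CC$ for its extension closure and $\FFF(\CC)$ for the smallest torsion-free class containing it. The symbol $\covd$ denotes a cover relation.

A \emph{brick} is a module whose endomorphism ring is a division ring. A \emph{semibrick} is a set of bricks with no non-zero morphisms between distinct members. For a semibrick $\CC$, the category $\Filt\CC$ is closed under kernels and cokernels, and its simple objects are the members of $\CC$ \cite{Rin}. In particular, the only brick in $\Filt B$ is $B$. We often use that a brick $B$ satisfies $\Hom_\Lambda(V,B)=0=\Hom_\Lambda(B,U)$ for each proper quotient $V$ and each proper submodule $U$. Numbering in \cite{En1} refers to the arXiv version.

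\section{Preliminaries on intervals of torsion-free classes}\label{sec:2}

\subsection{Hearts}
For $\EE\in\torf\Lambda$, each module $M$ has a canonical exact sequence
\[
0\to t_\EE M\to M\to f_\EE M\to 0,\qquad t_\EE M\in\lp\EE,\quad f_\EE M\in\EE.
\]

\begin{definition}
The \emph{heart} of an interval $[\GG,\FF]$ in $\torf\Lambda$ is $\HH=\HH[\GG,\FF]:=\lp\GG\cap\FF$. A submodule $U$ of $M\in\HH$ is \emph{admissible} if $U$ and $M/U$ belong to $\HH$. A non-zero $M\in\HH$ is \emph{simple in $\HH$} if its only admissible submodules are $0$ and $M$.
\end{definition}

Hearts are studied in \cite{AP,DIRRT,Tat}. They are closed under extensions and images. If $M\in\HH$ and $\EE\in[\GG,\FF]$, then $t_\EE M\in\HH[\EE,\FF]$ and $f_\EE M\in\HH[\GG,\EE]$, so $t_\EE M$ is admissible. The map $\EE\mapsto D(\lp\EE)$ is an anti-isomorphism $\torf\Lambda\to\torf\Lambda^{\mathrm{op}}$, and it sends an interval with heart $\HH$ to one with heart $D\HH$. All appeals to duality refer to this.

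\begin{lemma}\label{lem:sat}
Let $B\in\HH[\GG,\FF]$. Suppose that $u\colon X\to B$ and $v\colon B\to Y$ satisfy $vu=0$, where $X\in\lp\GG$ and $Y\in\FF$. Then $B$ has an admissible submodule $U$ with $\im u\subset U\subset\Ker v$.
\end{lemma}
\begin{proof}
Put $U=t_\GG(\Ker v)$. It lies in $\lp\GG$ and contains $\im u$. The module $B/U$ is an extension of $\im v\in\FF$ by $f_\GG(\Ker v)\in\GG$, so it lies in $\FF$.
\end{proof}

\subsection{Brick labels and prime bricks}
\begin{proposition}[{\cite[Section 3]{DIRRT}, see also \cite{BCZ}}]\label{prop:label}
\leavevmode
\begin{enumerate}
\item If $\EE'\covd\EE$, then $\HH[\EE',\EE]=\Filt L$ for a unique brick $L$, called the \emph{label}. We have $\EE'=\EE\cap L^\perp$ and $\EE=\EE'\vee\FFF(L)$.
\item The labels of the covers in an interval are exactly the bricks in its heart.
\item If $\torf\Lambda$ is finite, then $B\mapsto\FFF(B)$ is a bijection from bricks to join-irreducible elements. The label of $\EE'\covd\EE$ corresponds to the least $\EE''$ with $\EE'\vee\EE''=\EE$.
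\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:label}
Let $L$ be the label of $\EE'\covd\EE$. Then every non-zero morphism from $L$ to an object of $\EE$ is injective, and every proper submodule of $L$ lies in $\EE'$.
\end{lemma}
\begin{proof}
The image of such a morphism lies in $\HH[\EE',\EE]=\Filt L$, so its dimension is at least $\dim L$. A proper submodule of $L$ lies in $\EE\cap L^\perp=\EE'$.
\end{proof}

A \emph{brick sequence} of a finite interval $[\GG,\FF]$, or of its heart, is the sequence $B_1,\dots,B_l$ of labels of a chain $\GG=\EE_0\covd\dots\covd\EE_l=\FF$. It satisfies $\Hom_\Lambda(B_j,B_i)=0$ for $j>i$. An element $x$ of a finite lattice is \emph{join-prime} if it is not the least element and $x\le y\vee z$ implies $x\le y$ or $x\le z$.

\begin{proposition}\label{prop:prime}
Let $[\GG,\FF]$ be a finite interval with heart $\HH$. For a brick $B\in\HH$, the following are equivalent:
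\begin{enumerate}
\item For each $\EE\in[\GG,\FF]$, either $B\in\EE$ or $B\in\lp\EE$.
\item $B$ occurs in every brick sequence of $[\GG,\FF]$.
\item $\GG\vee\FFF(B)$ is join-prime in $[\GG,\FF]$.
\end{enumerate}
We call such a brick \emph{prime}. The map $B\mapsto\GG\vee\FFF(B)$ is a bijection from prime bricks to join-prime elements. Every simple object of $\HH$ is a prime brick.
\end{proposition}
\begin{proof}
Under (1), take the last member $\EE_i$ of a saturated chain with $B\in\lp\EE_i$. Then $B\in\HH[\EE_i,\EE_{i+1}]$, which gives (2). Conversely, (2) applied to a chain through $\EE$ gives (1).

Under (1), if neither $\EE$ nor $\EE'$ contains $B$, then $B\in\lp\EE\cap\lp\EE'=\lp(\EE\vee\EE')$. This gives (3). If (1) fails for $\EE$, then $t_\EE B$ is a proper submodule of $B$, so it lies in $\EE':=\FF\cap B^\perp$. Thus $B$ lies in $\EE\vee\EE'$, but in neither $\EE$ nor $\EE'$, and (3) fails.

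A join-prime element $\EE$ has a unique lower cover $\EE_*$ in the interval. If $L$ is its label, then $\EE=\GG\vee\FFF(L)$. If also $\EE=\GG\vee\FFF(B)$ with $B$ prime, then $B\notin\EE_*$, so $B\in\HH[\EE_*,\EE]$ and $B\iso L$. This proves the bijection.

A simple object satisfies (1), since each $t_\EE$ gives an admissible submodule. As above, it lies in $\Filt L$ for a label $L$, so it is isomorphic to $L$.
\end{proof}

Condition (1), with the torsion pair fixed and the brick varying, defines the brick-splitting torsion pairs of \cite{AIMP}.

\begin{lemma}\label{lem:notprime}
Let $B$ be a brick in the heart $\HH$ of a finite interval $[\GG,\FF]$. If there is an exact sequence $0\to S\to B\to J\to0$ with $\{S,J\}\subset\HH$ a two-element semibrick, then $B$ is not prime.
\end{lemma}
\begin{proof}
The class $\FF\cap S^\perp$ belongs to the interval. It contains the quotient $J$ of $B$, but not $B$.
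\end{proof}

\subsection{Polygons}
In this subsection $\Lambda$ is $\tau$-tilting finite. The \emph{length} of a side of a polygon is its number of covers. A cover of a side is \emph{inner} if it is neither the first nor the last.

\begin{proposition}[{\cite[Section 4]{DIRRT}, \cite{Asa,AP}}]\label{prop:polygon}
The labels $X,Y$ of the two lowest covers of a polygon in $\torf\Lambda$ form a semibrick, and the heart of the polygon is $\Filt(X,Y)$. Read upwards, the labels of its sides are of the form $X,\dots,Y$ and $Y,\dots,X$. Conversely, for each two-element semibrick $\{X,Y\}$ there is a polygon with top $\FFF(X\oplus Y)$ and heart $\Filt(X,Y)$.
\end{proposition}

\begin{lemma}\label{lem:side}
Consider a polygon with heart $\WW=\Filt(X,Y)$, and a brick $B\in\WW$ other than $X$ and $Y$. After interchanging $X$ and $Y$ if necessary, the following hold:
\begin{enumerate}
\item $X$ is a submodule but not a quotient of $B$, and $Y$ is a quotient but not a submodule.
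\item Every cover of the polygon labeled by $B$ is an inner cover of the side starting with $X$.
\item If this side has length three, then there is an exact sequence $0\to X\to B\to Y\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In the length category $\WW$, the brick $B$ has a simple subobject and a simple quotient. No simple object can be both.

(2) A class containing $B$ contains $X$. On the side starting with $Y$, the last label is $X$, so only the top contains $X$. Hence $B$ does not label a cover of that side.

(3) If $\Ext^1_\Lambda(Y,X)=0$, then a lowest factor $Y$ in a composition series of $B$ in $\WW$ lifts to a submodule, contrary to (1). So there is a non-split extension $0\to X\to L\to Y\to 0$, and $L$ is a brick. By (2) and Proposition \ref{prop:label}(2), both $L$ and $B$ label the only inner cover of the side.
\end{proof}

We also need the standard fact that torsion pairs are numerical.

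\begin{lemma}\label{lem:theta}
For $\FF\in\torf\Lambda$ there is a function $\theta\colon\modu\Lambda\to\mathbb{Z}$, additive on short exact sequences, which is non-negative on $\lp\FF$ and negative on the non-zero objects of $\FF$.
\end{lemma}
\begin{proof}
By \cite{AIR,DIJ}, there is a support $\tau$-tilting pair $(M,P)$ with $\lp\FF=\Fac M=\lp(\tau M)\cap P^\perp$ and $\FF=M^\perp$. Put
\[
\theta(X)=\dim\Hom_\Lambda(M,X)-\dim\Hom_\Lambda(X,\tau M)-\dim\Hom_\Lambda(P,X).
\]
For a minimal projective presentation $P_1\to P_0\to M$, the first two terms together equal $\dim\Hom_\Lambda(P_0,X)-\dim\Hom_\Lambda(P_1,X)$ by \cite[Proposition 2.4]{AIR}. So $\theta$ is additive. The signs follow from the descriptions of $\lp\FF$ and $\FF$.
\end{proof}

\section{Minimal intervals}\label{sec:3}
In this section $\Lambda$ is arbitrary unless otherwise stated.

\begin{definition}
Let $B$ be a brick. A finite interval is \emph{minimal for $B$} if $B$ is a non-simple object of its heart, and no proper subinterval has this property.
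\end{definition}

Any finite interval in whose heart $B$ is non-simple contains a minimal one. The notion is self-dual.

\begin{proposition}\label{prop:minimal}
Let $[\GG,\FF]$ be minimal for a brick $B$, with heart $\HH$. Then the interval contains covers $\GG\covd\GG'$ and $\FF'\covd\FF$ whose respective labels $S$ and $J$ satisfy the following:
\begin{enumerate}
\item Every admissible submodule $0\neq U\subsetneq B$ satisfies $U\iso S$ and $B/U\iso J$.
\item $\Hom_\Lambda(J,B)=0$ and $\Hom_\Lambda(J,S)=0$.
\item $\Hom_\Lambda(S\oplus J,X)\neq0$ for every non-zero $X\in\HH$.
\end{enumerate}
\end{proposition}
\begin{proof}
The brick $B$ has a non-zero proper quotient in $\HH$. This quotient lies in $\FF\cap\lp\GG\cap\lp B$, so $\GG\vee\FFF(B)\neq\FF$. Choose a cover $\FF'\covd\FF$ with $\FF'\supset\GG\vee\FFF(B)$, and let $J$ be its label. By minimality, $B$ is simple in $\HH':=\HH[\GG,\FF']$.

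Let $0\ne U\subsetneq B$ be admissible in $\HH$, and put $V=B/U$. The kernel $U'$ of $B\to f_{\FF'}V$ is an extension of $t_{\FF'}V$ by $U$, so $U'\in\lp\GG$. Hence $U'$ is a non-zero admissible submodule of $B$ in $\HH'$. It follows that $f_{\FF'}V=0$, that is, $V\in\HH[\FF',\FF]=\Filt J$.

Dually, there is a cover $\GG\covd\GG'$ in the interval whose label $S$ satisfies $U\in\Filt S$ for all such $U$. In particular, $J$ is a proper quotient of $B$ and $S$ is a submodule. This gives (2).

Suppose that $V\not\iso J$. Choose a submodule $J\subset V$ with $0\neq V/J\in\Filt J$. Its preimage $U^+$ in $B$ is a proper admissible submodule, so $U^+\in\Filt S$. Then $J\iso U^+/U\in\Filt S$, contrary to (2). Thus $V\iso J$, and dually $U\iso S$. This proves (1).

If $X$ violates (3), then $S$, $J$ and $B$ lie in the heart of the proper subinterval $[\GG\vee\FFF(X),\FF]$. This contradicts minimality.
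\end{proof}

\begin{lemma}\label{lem:exactpair}
In the situation of Proposition \ref{prop:minimal}, let $u\colon S\to B$ be non-zero. Suppose that $vu=0$ for some non-zero $v\colon B\to Y$ with $Y\in\FF$. Then $u$ is injective, its image is admissible, and $\Coker u\iso J$. Such a $v$ always exists if $\Lambda$ is $\tau$-tilting finite.
\end{lemma}
\begin{proof}
Lemma \ref{lem:sat} gives an admissible $U$ with $0\neq\im u\subset U\subset\Ker v\neq B$. Then $U\iso S$ and $B/U\iso J$. As $S$ is a brick, $u\colon S\to U$ is an isomorphism.

Now let $\Lambda$ be $\tau$-tilting finite, and take $\theta$ for $\FF$ as in Lemma \ref{lem:theta}. For any non-zero $u$ we have $\Ker u\in\FF$, so
\[
\theta(\Coker u)=\theta(B)-\theta(S)+\theta(\Ker u)=\theta(J)+\theta(\Ker u)<0.
\]
Hence $\Coker u\notin\lp\FF$, which gives $v$.
\end{proof}

\section{Simply-laced algebras}\label{sec:4}

\subsection{Semibrick decompositions}
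The following is the main step in the proof of Theorem \ref{thmA}.

\begin{theorem}\label{thm:semibrick}
Let $\Lambda$ be $\tau$-tilting finite. Assume that no brick has length three in $\Filt(X,Y)$ for a two-element semibrick $\{X,Y\}$. Let $B$ be a non-simple brick in a heart $\HH$. Then there is an exact sequence $0\to S\to B\to J\to0$, where $\{S,J\}\subset\HH$ is a two-element semibrick.
\end{theorem}
\begin{proof}
We use induction on $\dim B$, for all hearts at once. Both the assumption and the induction hypothesis are self-dual. Passing to a subinterval, we may assume that $\HH$ is the heart of an interval $[\GG,\FF]$ minimal for $B$. Take $\GG'$, $S$ and $J$ as in Proposition \ref{prop:minimal}, and fix an exact sequence $0\to S\to B\to J\to0$. It remains to prove $\Hom_\Lambda(S,J)=0$.

\smallskip
{\bf (Claim)}: \emph{Every proper submodule of $B$ which lies in $\lp\GG$ lies in $\Filt S$.}

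\emph{Proof of (Claim).} Let $U$ be a counterexample which is minimal under inclusion. Then $U\in\HH$.

We first show that $U$ is a brick. Since $\lp\GG'\subset\lp\GG$, every proper submodule of $U$ in $\lp\GG'$ lies in $\Filt S\cap\lp\GG'=0$. If $t_{\GG'}U=0$, then $U\in\HH[\GG,\GG']=\Filt S$, which is excluded. So $U=t_{\GG'}U\in\lp\GG'$. The image of any endomorphism of $U$ then lies in $\lp\GG'$, so it is $0$ or $U$. Thus $U$ is a brick.

By Proposition \ref{prop:minimal}(2) and (3), there is a non-zero morphism $u\colon S\to U\subset B$. By Lemma \ref{lem:exactpair}, $u$ is injective and $B/u(S)\in\FF$. Hence $U/u(S)\in\HH$. This quotient is non-zero because $U\not\iso S$. So $U$ is not simple in $\HH$.

By induction there is an exact sequence
\[
0\to U_1\to U\to U_2\to0
\]
with $\{U_1,U_2\}\subset\HH$ a two-element semibrick. The minimality of $U$ gives $U_1\in\Filt S$, so $U_1\iso S$ and $\Hom_\Lambda(S,U_2)=0$. Proposition \ref{prop:minimal}(3) now gives a non-zero morphism $J\to U_2$, which is injective by Lemma \ref{lem:label}. But
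\[
\dim U_2=\dim U-\dim S<\dim B-\dim S=\dim J,
\]
a contradiction. $\qedb$

\smallskip
Suppose that $f\colon S\to J$ is non-zero. It is not an isomorphism, since $\Hom_\Lambda(J,S)=0$. By duality, we may assume that $f$ is not surjective.

Let $N$ be any proper submodule of $J$ in $\lp\GG$. Its preimage in $B$ is an extension of $N$ by $S$, so it lies in $\Filt S$ by (Claim). Therefore
\begin{equation}\label{eq:subJ}
N\subsetneq J,\ N\in\lp\GG\quad\Longrightarrow\quad N\in\Filt S.
\end{equation}
Taking $N=\im f$ shows that $f$ is injective.

Now consider the larger heart $\lp\GG=\HH[\GG,\modu\Lambda]$. It contains $S$ and $\Coker f\neq0$, so the brick $J$ is not simple in it. By induction there is an exact sequence
\[
0\to J_1\to J\to J_2\to0
\]
with $\{J_1,J_2\}\subset\lp\GG$ a two-element semibrick. By \eqref{eq:subJ} we have $J_1\iso S$. Thus $\{S,J_2\}$ is a semibrick, and $B$ is filtered by $S$, $S$ and $J_2$. So the brick $B$ has length three in $\Filt(S,J_2)$, contrary to the assumption.
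\end{proof}

\subsection{Characterization of simply-laced algebras}
\begin{theorem}\label{thm:main}
For a $\tau$-tilting finite algebra $\Lambda$, the following are equivalent:
\begin{enumerate}
\item Every side of every polygon in $\torf\Lambda$ has length at most three.
\item For every two-element semibrick $\{X,Y\}$, no brick has length three in $\Filt(X,Y)$.
\item In every heart $\HH$, each non-simple brick is an extension of the two members of a semibrick contained in $\HH$.
\item For every interval, each prime brick is simple in the heart.
\item Statement {\upshape(4)} holds for all intervals of the form $[0,\FF]$ or $[\GG,\modu\Lambda]$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2) follows from Proposition \ref{prop:polygon} and Lemma \ref{lem:side}. (2) $\Rightarrow$ (3) is Theorem \ref{thm:semibrick}. (3) $\Rightarrow$ (4) follows from Lemma \ref{lem:notprime}, and (4) $\Rightarrow$ (5) is trivial.

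\smallskip
(5) $\Rightarrow$ (2): Let $B$ be a brick of length three in $\WW=\Filt(X,Y)$, with $X$ and $Y$ named as in Lemma \ref{lem:side}. By duality, we may assume that its composition factors in $\WW$ are $X,X,Y$. Choose a submodule $X\subset B$ and put $L=B/X$. As $X$ is not a quotient of $B$, the module $L$ is a non-split extension $0\to X\to L\to Y\to0$.

Put $\FF=\FFF(L)$. Then $B$ is a non-simple object of $\FF$, and $\Hom_\Lambda(Y,\FF)=0$. We show that $B$ is prime in $[0,\FF]$.

Otherwise, for some $\EE\subset\FF$, the module $V=f_\EE B$ is a non-zero proper quotient of $B$. Write $\WW=\HH[\GG_0,\FF_0]$. Then $V\in\lp\GG_0$ and $V\in\FF\subset\FF_0$, so $V\in\WW$. Since $Y$ is not a submodule of $V$, the brick $X$ is one, and hence $X\in\EE$. Since $X$ is not a quotient of $V$, the brick $Y$ is one, and hence the kernel $t_\EE B$ lies in $\Filt X$. Therefore $t_\EE B\in\EE\cap\lp\EE=0$, a contradiction.

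\smallskip
(4) $\Rightarrow$ (1): Let $\EE_0\covd\dots\covd\EE_m$ be a side of a polygon with heart $\WW$, and let $B_1=X,B_2,\dots,B_m=Y$ be its labels. The intervals $[\EE_1,\EE_m]$ and $[\EE_0,\EE_{m-1}]$ are chains, with hearts $\WW\cap\lp X$ and $\WW\cap Y^\perp$. So each $B=B_i$ with $1<i<m$ is prime in both intervals, hence simple in both hearts. We claim that $B$ is a non-split extension of $Y$ by $X$.

Take a subobject $U$ of $B$ in $\WW$ which is minimal with $U\notin\Filt X$. Then $X$ is not a quotient of $U$, so $U$ and $B/U$ lie in $\WW\cap\lp X$. Hence $U=B$. It follows that $B/E\iso Y$ for some non-zero submodule $E\in\Filt X$. Choose $E'\subset E$ in $\Filt X$ with $E/E'\iso X$. The extension $B/E'$ of $Y$ by $X$ is non-split, because $B\in\lp X$. So $E'$ and $B/E'$ lie in $\WW\cap Y^\perp$. Hence $E'=0$, which proves the claim.

Suppose that $m\ge4$. Then $B_2$ and $B_3$ are non-isomorphic objects of length two in $\WW$, with socle $X$ and top $Y$. Hence $\Hom_\Lambda(B_2,B_3)=0$. The class $\EE_3\cap B_2^\perp$ therefore belongs to $[\EE_1,\EE_3]=\{\EE_1,\EE_2,\EE_3\}$ and contains $B_3$ but not $B_2$. None of these three classes has this property, a contradiction.
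\end{proof}

\begin{example}\label{ex:classes}
Condition (2) shows that the following algebras are simply-laced.
\begin{enumerate}
\item Any factor algebra of a simply-laced algebra.
\item Any $\tau$-tilting finite algebra whose bricks have no repeated composition factors, such as a Nakayama algebra. Here bricks may have self-extensions.
\item Any $\tau$-tilting finite algebra over an algebraically closed field whose bricks have no self-extensions. Indeed, by duality a brick of length three may be taken to be an extension of $Y$ by $X\oplus X$. This forces $\dim\Ext_\Lambda^1(Y,X)\geq2$, so the extensions of $Y$ by $X$ give infinitely many bricks, which is impossible. Representation-directed algebras and cluster-tilted algebras of Dynkin type belong to this class.
\end{enumerate}
The two algebras of \cite[Example 3.13]{En1} have a polygon with a side of length four. So Theorem \ref{thm:main} accounts for the failure observed there.
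\end{example}

\subsection{What the lattice determines}
\begin{theorem}\label{thm:lattice}
Let $\Lambda$ be simply-laced, let $\Lambda'$ be a finite-dimensional algebra over any field, and let $\varphi\colon\torf\Lambda\to\torf\Lambda'$ be a lattice isomorphism. Define a bijection $B\mapsto B'$ on bricks by $\FFF(B')=\varphi(\FFF(B))$. Then the following hold:
\begin{enumerate}
\item The bijection matches the simple modules. For each brick $B$ and each simple module $T$, the composition multiplicities satisfy $[B:T]=[B':T']$.
\item The simple objects of $\HH[\GG,\FF]$ correspond to the join-prime elements of $[\GG,\FF]$. The bijection sends them to the simple objects of $\HH[\varphi\GG,\varphi\FF]$.
\item A torsion-free class $\FF$ satisfies (JHP) if and only if $\varphi\FF$ does.
\end{enumerate}
\end{theorem}
\begin{proof}
The algebra $\Lambda'$ is also simply-laced, and $\varphi$ preserves labels by Proposition \ref{prop:label}(3).

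(1) Simple modules correspond to atoms. Let $B$ be a brick which is not a simple module. By Theorem \ref{thm:main}, there is an exact sequence $0\to S\to B\to J\to0$ with $\{S,J\}$ a semibrick. By Proposition \ref{prop:polygon} and Lemma \ref{lem:side}, some polygon has a side labeled $S,B,J$. Its image is labeled $S',B',J'$, so Lemma \ref{lem:side} gives an exact sequence $0\to S'\to B'\to J'\to0$. Now use induction on $\dim B$.

(2) This follows from Theorem \ref{thm:main}(4) and Proposition \ref{prop:prime}.

(3) The class $\FF$ is cogenerated by one of its modules. By \cite[Theorem 4.12]{En1}, it therefore satisfies (JHP) exactly when its number of simple objects equals the number of simple modules occurring as composition factors in $\FF$. Every object of $\FF$ is filtered by the bricks of a brick sequence. So both numbers are preserved, by (1) and (2).
\end{proof}

\section{Finite intervals with rigid labels}\label{sec:5}
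The proof of Theorem \ref{thm:semibrick} leaves the given interval when it passes to $\lp\GG$. If the labels are rigid, a different argument stays inside the interval. It needs no assumption on the rest of $\torf\Lambda$.

\begin{theorem}\label{thm:rigid}
Let $k$ be algebraically closed. Let $\HH$ be the heart of a finite interval in $\torf\Lambda$ such that $\Ext^1_\Lambda(L,L)=0$ for every label $L$. Then every non-simple brick $B\in\HH$ is an extension of the two members of a semibrick contained in $\HH$. In particular, the simple objects of $\HH$ are exactly the prime bricks.
\end{theorem}
\begin{proof}
We may assume that the interval is minimal for $B$. Take $S$ and $J$ as in Proposition \ref{prop:minimal}, and put $a=\dim\Hom_\Lambda(S,J)$. By Proposition \ref{prop:prime} and Lemma \ref{lem:notprime}, it suffices to prove $a=0$.

Apply $\Hom_\Lambda(S,-)$ and $\Hom_\Lambda(-,J)$ to $0\to S\to B\to J\to0$. Since $S$ and $J$ are rigid bricks, we obtain
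\[
\dim\Hom_\Lambda(S,B)=\dim\Hom_\Lambda(B,J)=a+1.
\]
So for each non-zero $u\colon S\to B$, the map
\[
u^*\colon\Hom_\Lambda(B,J)\to\Hom_\Lambda(S,J),\qquad v\mapsto vu,
\]
has a non-zero kernel. By Lemma \ref{lem:exactpair}, $u$ is injective with cokernel $J$. Therefore $\Ker u^*$ is a line and $u^*$ is surjective. Moreover, for each non-zero $v\in\Ker u^*$, the sequence
\begin{equation}\label{eq:uv}
0\to S\xrightarrow{u}B\xrightarrow{v}J\to0
\end{equation}
is exact.

Suppose that $a\ge1$. Choose a two-dimensional subspace $H\subset\Hom_\Lambda(S,B)$, and let $\mathbb{P}^1$ be the variety of lines in $H$. The maps $u^*$ form a surjection of vector bundles
\[
\Hom_\Lambda(B,J)\otimes\OO\to\Hom_\Lambda(S,J)\otimes\OO(1).
\]
Its kernel is a line bundle of degree $-a$. Hence the sequences \eqref{eq:uv} form an exact sequence of vector bundles
\[
0\to S\otimes\OO(-1)\to B\otimes\OO\to J\otimes\OO(a)\to0.
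\]
Comparing degrees gives $\dim S=a\dim J$.

Let $K_S\subset S$ and $K_B\subset B$ be the intersections of the kernels of all morphisms to $J$. Take a non-zero $u\in H$. The surjectivity of $u^*$ gives $u^{-1}(K_B)=K_S$, and \eqref{eq:uv} gives $K_B\subset\im u$. So every non-zero $u\in H$ restricts to an isomorphism $K_S\to K_B$. Over an algebraically closed field, a pencil of square matrices of positive size contains a singular member. Thus $K_S=0$.

It follows that $S$ embeds in $J^{\oplus a}$, and so $S\iso J^{\oplus a}$ by dimension. This contradicts $\Hom_\Lambda(J,S)=0$.
\end{proof}

\begin{example}
Let $k$ be algebraically closed and $Q$ any finite acyclic quiver. Theorem \ref{thm:rigid} applies to every torsion-free class in $\modu kQ$ with finitely many indecomposables. Indeed, a brick $L$ with self-extensions would give indecomposables of unbounded length in $\Filt L$, because $kQ$ is hereditary.
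\end{example}

\section{Preprojective algebras of Dynkin type}\label{sec:6}
Let $\Pi$ be a preprojective algebra of Dynkin type over any field, with Weyl group $W$, simple roots $\al_i$ and simple modules $S_i$. We use the following known facts.
\begin{itemize}
\item The map $w\mapsto\FF(w)$ is an isomorphism from the right weak order on $W$ to $\torf\Pi$ \cite{Miz}.
\item The brick sequence attached to a reduced expression $w=s_{i_1}\cdots s_{i_l}$ has dimension vectors $s_{i_1}\cdots s_{i_{m-1}}(\al_{i_m})$. These list each inversion of $w$ once \cite[Proposition 4.3]{En1}.
\item A brick $B\in\FF(w)$ is simple in $\FF(w)$ if and only if $\be=\udim B$ is a \emph{Bruhat inversion}, that is, $\ell(t_\be w)=\ell(w)-1$ for the reflection $t_\be$ \cite[Corollary 4.9]{En1}.
\end{itemize}

\subsection{Simple objects versus prime bricks}
\begin{corollary}\label{cor:preproj}
For $w\in W$ and a brick $B\in\FF(w)$, the following are equivalent:
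\begin{enumerate}
\item $B$ is simple in $\FF(w)$.
\item $B$ is not an extension of the two members of a semibrick contained in $\FF(w)$.
\item $B$ occurs in every brick sequence of $\FF(w)$.
\item $B$ is the only brick in $\FF(w)$ with its dimension vector.
\end{enumerate}
The Bruhat inversions of $w$ are in bijection with the join-prime elements of the weak order interval $[e,w]$.
\end{corollary}
\begin{proof}
Each polygon of the weak order is a translate of a parabolic subgroup of rank two, so its sides have length two or three. Thus $\Pi$ is simply-laced. Theorem \ref{thm:main} and Proposition \ref{prop:prime} give the equivalence of (1), (2) and (3), and the last assertion.

Every brick in $\FF(w)$ occurs in some brick sequence, and each sequence contains exactly one brick for each inversion. Hence (3) and (4) are equivalent.
\end{proof}

\begin{remark}\label{rem:GL}
Suppose that $B$ is not simple in $\FF(w)$. The semibrick in (2) gives a hexagon in $[e,w]$ with $B$ as an inner label. So $\udim B$ is the middle root of a factor $s_is_js_i$ in some reduced expression of $w$. In the language of \cite{GL1}, it is the highest root of a contractible inversion triple.

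Green and Losonczy \cite[Section 2]{GL2} proved this for the highest root of any inversion triple, in any simply-laced Coxeter group. Conversely, their result and \cite{En1} imply Corollary \ref{cor:preproj}, since a braid move changes the brick attached to the middle root. The triple cannot be prescribed, as \cite[Example 2.2.3]{GL1} shows in type $D_4$.
\end{remark}

\subsection{Counterexamples}
Let $B_1,\dots,B_l$ be a brick sequence of $\FF(w)$ with $\udim B_m=\udim B_i+\udim B_j$ and $i<m<j$. Conjecture 4.18 of \cite{En1} predicts an exact sequence $0\to B_i\to B_m\to B_j\to0$. This is false.

\begin{example}
In type $A_3$, take $w=s_1s_2s_3s_2s_1$. The bricks $B_1,\dots,B_5$ have dimension vectors
\[
\al_1,\quad\al_1+\al_2,\quad\al_1+\al_2+\al_3,\quad\al_3,\quad\al_2+\al_3.
\]
So $\udim B_3=\udim B_1+\udim B_5$, while $B_1=S_1$ and $B_4=S_3$. Since $\Hom_\Pi(B_5,B_4)=0$, the module $S_3$ is the socle of $B_5$.

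Suppose that there is an exact sequence $0\to S_1\to B_3\to B_5\to0$. Then $S_3\to B_5$ lifts to $B_3$, because $\Ext^1_\Pi(S_3,S_1)=0$. This contradicts $\Hom_\Pi(B_4,B_3)=0$.
\end{example}

One may weaken the conjecture by allowing any two bricks with the given dimension vectors, in either order. For Dynkin quivers over an algebraically closed field, this is a theorem of Dlab and Ringel \cite{DR}. It fails for preprojective algebras.

\begin{example}
Take $E_6$ with the path $1,2,3,4,5$ and the vertex $6$ joined to $3$. Let $T=k^2$, and let $\phi_1,\phi_2,\phi_3$ be pairwise independent linear forms on $T$. Define a representation $M$ of the double quiver by
\[
M_1=M_5=k,\qquad M_2=M_4=M_6=T,\qquad M_3=T\oplus k,
\]
with the following non-zero maps:
\begin{itemize}
\item $M_6\to M_3$ is the inclusion of $T$.
\item $M_3\to M_2$ and $M_3\to M_4$ are the projections onto $T$.
\item $M_2\to M_1$ is $\phi_1$, and $M_4\to M_5$ is $\phi_2$.
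\item $M_2\to M_3$ is $(0,\phi_3)$, and $M_4\to M_3$ is $(0,\pm\phi_3)$.
\end{itemize}
We choose the sign so that the preprojective relation at $3$ holds. All terms of the other relations vanish.

An endomorphism of $M$ is determined by its action on $M_6=T$. This action preserves the three lines $\Ker\phi_i$, so it is a scalar. Thus $M$ is a brick. Its dimension vector is the highest root, which is the sum of $\al_6$ and a positive root $\ga$.

The module $S_6$ is not a submodule of $M$. A submodule of dimension vector $\ga$ is obtained by replacing $M_6$ by a line $\ell\subset T$. It has the quotient $S_3$ given by $T/\ell$, and the submodule $S_3$ given by $k\subset M_3$. So it is not a brick. Hence $M$ is not an extension of bricks with dimension vectors $\al_6$ and $\ga$, in either order.
\end{example}

\end{document}
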